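\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[A short proof of global asymptotics]{A short proof of global asymptotics for the Schr\"odinger equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh, Pasqualotto and Tang on $t^{-3/2}$ decay and global asymptotics for linear Schr\"odinger equations with variable coefficients in three space dimensions. Obstacles, source terms, complex lower-order coefficients and derivative losses are all allowed, and the error term is improved. We keep their commuting operator. The rest of their argument is replaced by one elliptic estimate, one integration along rays and one interpolation inequality. We assume explicitly two bounds on the coefficients which their commutator estimate requires but their list of hypotheses omits.
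\end{abstract}
\maketitle

\section{Introduction}

Let $\cK\subset\R^3$ be compact, possibly empty, and put $\Omega=\R^3\setminus\cK$. With $D_\mu=-i\p_\mu$ and coefficients depending on $(t,x)$, set
\[
\cH=D_\mu a^{\mu\nu}D_\nu+b^\mu D_\mu+D_\mu b^\mu+c,\qquad P=i\p_t-\cH .
\]
We study the problem
\begin{equation}\label{eq}
Pu=f\ \text{ in }[0,\infty)\times\Omega,\qquad u(0)=u_0,\qquad u|_{\p\cK}=0 .
\end{equation}
Oh, Pasqualotto and Tang \cite[Main Theorems 1 and 2]{OPT} derive sharp decay and asymptotics for \eqref{eq} from asymptotic flatness, local energy decay and the absence of a threshold resonance. This paper gives a simpler proof. We use their commuting operator $\cL$, but none of their results. The proof has three ingredients.
\begin{enumerate}
\item[1.] \emph{One elliptic estimate.} Modulo multiples of the zero-energy solution $\varphi_0$, the $L^2$ norm of $\cH U$ controls $U$ as that of $\Delta U$ would. This replaces the two-scale analysis of \cite{OPT} and its three spacetime zones.
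\item[2.] \emph{Averaging along rays.} On each dyadic time interval we average over a fixed ball of velocities. This average commutes exactly with differentiation along rays, so the errors caused by a spreading wave packet do not arise.
\item[3.] \emph{Interpolation.} Lost derivatives are recovered in one step from a crude bound at top order. There is no iteration.
\end{enumerate}

\subsection{Main results}
Fix an integer $M$ and $0<\eta<\frac14$. Decreasing $\eta$ weakens every hypothesis, so the upper bound is no restriction. Put $h=a-I$ and $\cS=t\p_t+x\cdot\nabla$. We write $g=O_j(\jx^p)$ if $|\p^\alpha\nabla^i g|\ls\jx^{p-i}$ for $|\alpha|\le M$ and $i\le j$, uniformly in $t$. The hypotheses on $\cH$ are as follows.

\smallskip\noindent(AF) The matrix $a$ is real, symmetric and positive definite, and
\begin{equation}\label{af}
\begin{aligned}
h&=O_3(\jx^{-2\eta}),& b&=O_2(\jx^{-1-2\eta}),& c&=O_1(\jx^{-2-2\eta}),\\
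\cS h&=O_0(\jx^{-2\eta}),& \cS b&=O_0(\jx^{-1-2\eta}),& \cS c&=O_0(\jx^{-2-2\eta}).
\end{aligned}
\end{equation}
In the region $|x|>\langle t\rangle^{1/2}$,
\begin{equation}\label{afx}
h^{\mu\nu}x_\mu x_\nu=t\,O_2(\jx^{-2\eta}),\qquad |h^{\mu\nu}x_\mu|\ls t^{1/2}\jx^{-2\eta}.
\end{equation}
If $\cK\neq\emptyset$, then $\p\cK$ is $C^{M+2}$, and \eqref{af} persists when $\p_t^i$, $i\le\lceil M/2\rceil$, is applied to each of the six functions.

\smallskip\noindent(AF$'$) For $t\ge1$, $\p_\mu\cS h^{\mu\nu}=O_0(\jx^{-1-2\eta})$ and $\p_\mu\cS b^\mu=O_0(\jx^{-2-2\eta})$.

\smallskip\noindent(Th) $\cH(t):\dot H^1_0(\Omega)\to\dot H^{-1}(\Omega)$ has an inverse, bounded uniformly in $t$.

\smallskip\noindent(ILED$_0$) Here $\cK=\emptyset$. Let $n\le M$, and let $F\in L^2([t_0,t_1];H^{n+s_c})$ be supported in the ball $B_R$. Then $P\psi=F$, $\psi(t_0)=0$ has a unique solution in $C_tH^n$, and $\|\psi\|_{L^2H^n(B_R)}\le C_R\|F\|_{L^2H^{n+s_c}}$ with $C_R$ independent of $t_0,t_1$.

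\begin{maintheorem}[Simple version]\label{t1}
Let $\cK=\emptyset$ and $f=0$, and assume \textup{(AF), (AF$'$), (Th)} and \textup{(ILED$_0$)}. Let $M\ge N+4(s_c+5)/\eta$, and let $u$ be a solution of \eqref{eq} with
\begin{equation}\label{eb}
\|\jx^2\p^{\le M}u_0\|_{L^2}+\|u\|_{L^\infty H^{M+2}}\le D .
\end{equation}
Then there is a function $\gamma_\infty$ with $|\gamma_\infty(v)|\ls D\langle v\rangle^{-N}$ such that, for $|\alpha|\le N$, $t>0$ and $x\in\overline\Omega$,
\begin{gather}
|\p^\alpha u(t,x)|\ls D\langle t\rangle^{-3/2},\label{decay}\\
\p^\alpha u=t^{-\frac32}e^{i\frac{|x|^2}{4t}}\gamma_\infty\Big(\frac xt\Big)\sum_{\beta\le\alpha}\binom\alpha\beta\Big(\frac{ix}{2t}\Big)^{\beta}\p^{\alpha-\beta}\varphi_0+O\big(Dt^{-\frac32-\frac\eta2}\big).\label{asym}
\end{gather}
Here $\varphi_0(t,\cdot)$ solves $\cH\varphi_0=0$, vanishes on $\p\cK$ and tends to $1$ at infinity.
\end{maintheorem}

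For the general version, let $\chi^{\rm ob}$ be smooth and real, equal to $0$ near $\cK$ and to $1$ outside a compact set, with $\chi^{\rm ob}\equiv1$ if $\cK=\emptyset$. As in \cite{OPT}, put
\[
\Phi=\chi^{\rm ob}\frac{|x|^2}{4t},\qquad \cL=4t^2e^{i\Phi}\,\cH\,e^{-i\Phi}.
\]
Let $\p^{(n)}$ stand for all $\p_x^\alpha$ with $|\alpha|\le n$ if $\cK=\emptyset$, and for all $\p_t^i\p_x^\alpha$ with $2i+|\alpha|\le n$ otherwise.

\smallskip\noindent(ILED$^*$) There is an integer $s\ge0$ with the following property. Let $n+s\le M$ and $t_1-t_0>1$. Suppose that $\psi\in C([t_0,t_1];H^n)$ satisfies the Dirichlet condition and vanishes for $t$ near $t_0$, and that $P\psi$ is supported in $B_R$. Then $\|\psi\|_{L^\infty H^n}\le C_R\|\p^{(n+s)}P\psi\|_{L^2L^2}$.

\smallskip\noindent(F) The source vanishes on $\p\cK$, and for all $t\ge1$,
\[
\|\jx^2\p^{(M+1)}f\|_{L^1L^2[0,t]}+t^{-\frac14+\eta}\|\p^{(M)}\cL f\|_{(L^1L^2+\jx^{-1}L^2L^2)[1,t]}+t^{\frac32}\|\p^{(M)}f(t)\|_{L^2}\le D .
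\]

\begin{maintheorem}[General version]\label{t2}
Assume \textup{(AF), (AF$'$), (Th), (ILED$^*$)} and \textup{(F)}, and let $M\ge N+4(s+2)/\eta$. Then every solution of \eqref{eq} satisfying \eqref{eb} obeys the conclusions of Main Theorem~\ref{t1}.
\end{maintheorem}

Main Theorem~\ref{t1} follows from Main Theorem~\ref{t2} and Lemma~\ref{iled}.

\begin{remark}[Comparison with \cite{OPT}]
Our (ILED$^*$) is the special case of theirs with zero data and compactly supported source; take $s=s_c^*$ and any $\beta_c$. Our (F) is implied by theirs. Their condition $M\ge N+\lceil8/\eta\rceil s_c'$ implies ours, because $s_c'\ge s+1$. Their error term in \eqref{asym} is $t^{-3/2-\min(\eta/4,\delta_f)}$. We do not treat their nonlinear applications.
\end{remark}

\begin{remark}[On (AF$'$)]\label{rem}
Condition (AF$'$) is not among the hypotheses printed in \cite{OPT}, but the proof there needs it. The functions $\p_\mu\cS h^{\mu\nu}$ and $\p_\mu\cS b^\mu$ occur in the coefficients of $[P,\cL]$; see \eqref{SH}. Given (AF), the bounds asserted in \cite[Proposition 4.1]{OPT}, on which the energy estimate of that paper rests, cannot hold unless (AF$'$) does.

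The condition is automatic when $a$ and $b$ do not depend on $t$, but it does not follow from (AF) in general. For example, take $a=I$, $c=0$ and
\[
b=\jx^{-3-2\eta}\rho(|x|^2/\langle t\rangle)\cos(x^1-t)\,(1,0,0),\qquad 0\ne\rho\in C_c^\infty((1,2)).
\]
Then (AF) holds, while $\p_\mu\cS b^\mu$ has size $\jx^{-1-2\eta}$. Operators satisfying (AF) but not (AF$'$) are covered neither by the argument of \cite{OPT} nor by ours.
\end{remark}

\subsection{Main ideas}
Write $u=t^{-3/2}e^{i\Phi}U$, so that $\cL u=4t^{1/2}e^{i\Phi}\cH U$. The elliptic estimate splits $U$ into a multiple $\kappa(t)\varphi_0$ and a remainder controlled by $\|\cL u\|_{L^2}$. The commutator $[P,\cL]u$ is therefore controlled by $\|\cL u\|_{L^2}$ and the single number $\kappa(t)$. If $\kappa$ is bounded, the energy estimate gives $\|\cL u\|_{L^2}\ls t^{1/4-\eta/2}$.

Conversely, this bound says that $U-\kappa(\varphi_0-1)$ varies by $O(t^{-\eta/2})$ on balls of radius $t^{1/2}$. It also says that the averages of $U$ over such balls change by $O(t^{-\eta/2})$ along a ray while $t$ doubles. Hence $U$ converges along rays and $\kappa$ is bounded. The loop gains a power of $t$, and this gain pays for the lost derivatives.

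\subsection{Other related works}
The operator $\cL$, the cut-off phase and the commutator computation are from \cite{OPT}, which builds on Rodnianski--Tao \cite[Section 16]{RT15} and Cuccagna--Georgiev--Visciglia \cite{CGV}. Integration of $U$ along rays is the method of Lindblad--Soffer \cite{LS}. Our average is the wave packet test of Ifrim--Tataru \cite{IT}, with its width in velocity frozen. Splitting off a zero-energy solution is familiar from low-energy expansions \cite{JK}, and interpolating against a crude high-order bound is a standard device.

The gluing in Section~\ref{s:energy} follows \cite{OPT}, where it relies on Tataru's smoothing estimate \cite{Tat}. As recorded in \cite[Theorem 1]{MMT}, that estimate assumes a bound on $\jx^2\p_ta$. We prove the weaker statement we need directly, with the classical Morawetz multiplier; compare \cite{RT07,CD}.

\subsection{Organization of the paper}
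Section~\ref{s:prelim} contains the elliptic estimate. Section~\ref{s:main} derives Main Theorem~\ref{t2} from three propositions, which are proved in Sections~\ref{s:comm}--\ref{s:rays}. Appendix~\ref{s:app} treats small perturbations of $-\Delta$.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}
We write $\|\cdot\|$ for the $L^2_x$ norm. Implicit constants depend only on the parameters and constants in the hypotheses on $\cH$, and on $\cK$ and $\chi^{\rm ob}$. Fix a smooth cutoff $\chi$ equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi_R=\chi(\cdot/R)$.

Let $R_0$ be large, with $\cK\cup\{\chi^{\rm ob}\neq1\}\subset B_{R_0/2}$, and put $\zeta=1-\chi_{R_0}$. Multiples of $\zeta$ are extended by zero to $\R^3$. Let $\cH_e$ be the operator on $\R^3$ obtained from $\cH$ by multiplying $h,b,c$ by $1-\chi_{R_0/2}$. It equals $\cH$ for $|x|\ge R_0$, and its coefficients satisfy
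\begin{equation}\label{small}
h_e=\epsilon\,O_3(\jx^{-\eta}),\quad b_e=\epsilon\,O_2(\jx^{-1-\eta}),\quad c_e=\epsilon\,O_1(\jx^{-2-\eta}),\qquad\epsilon=R_0^{-\eta}.
\end{equation}
We fix $R_0$ so that $\epsilon$ is small enough for Lemmas~\ref{ell} and~\ref{ext}.

\subsection{Elliptic theory for $\cH$}
Define
\[
\|Y\|_{X^\delta}=\sum_{j\le2}\|\jx^{\delta+j-2}\nabla^jY\|.
\]
Sobolev embedding on dyadic annuli gives $|Y|\ls\jx^{1/2-\delta}\|Y\|_{X^\delta}$. Testing (Th) on rapidly oscillating bumps shows that $a$ is uniformly elliptic. Standard elliptic regularity, at the boundary and on rescaled annuli, therefore gives
\begin{align}
\|Y\|_{H^{n+2}(B_R)}&\ls_R\|\cH Y\|_{H^n(B_{2R})}+\|Y\|_{L^2(B_{2R})}\qquad\text{if }Y|_{\p\cK}=0,\ n\le M,\label{R1}\\
\|Y\|_{X^\delta(|x|\ge R_0)}&\ls\|\jx^\delta\cH Y\|+\|\jx^{\delta-2}Y\|.\label{R2}
\end{align}
We also use McOwen's theorem \cite{McO}: the map $\Delta:X^\delta(\R^3)\to\jx^{-\delta}L^2$ is an isomorphism for $\frac12<\delta<\frac32$, and for $\delta=0$ it is onto with kernel the constants.

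\begin{lemma}\label{ell}
For each $t$ there is a unique solution $\varphi_0$ of $\cH\varphi_0=0$ that vanishes on $\p\cK$ and tends to $1$ at infinity. Uniformly in $t$, for $|\alpha|\le M$ and $R\ge1$,
\begin{equation}\label{phi}
|\p^\alpha(\varphi_0-1)|\ls\jx^{-\eta},\qquad\|\p^\alpha\varphi_0\|_{X^0}\ls1,\qquad \|\p^\alpha\varphi_0\|_{X^0(|x|\ge R)}\ls R^{-1/2}.
\end{equation}
For every $U\in X^0(\Omega)$ vanishing on $\p\cK$ there is $\kappa\in\mathbb C$ such that
\begin{equation}\label{key}
\|U-\kappa\varphi_0\|_{X^0}\ls\|\cH U\|,\qquad|\kappa|\ls\|U\|_{L^\infty}+\|\cH U\|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{small} and a Neumann series, $\cH_e$ is an isomorphism $X^\delta\to\jx^{-\delta}L^2$ for $\delta=\frac12+\eta$ and $\delta=1$, and also from $\{Y\in X^0:Y(0)=0\}$ to $L^2$. Since $\|\jx^{1/2+\eta}\cH_e1\|\ls\epsilon$, there is a solution $\varphi_e$ of $\cH_e\varphi_e=0$ with $\|\varphi_e-1\|_{X^{1/2+\eta}}\ls\epsilon$. In particular $|\varphi_e(0)|\ge\frac12$.

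We transplant functions from $\R^3$ to $\Omega$ by
\[
\mathcal EY=\zeta Y+\cH^{-1}\big(\cH_eY-\cH(\zeta Y)\big).
\]
The argument of $\cH^{-1}$ is supported in $|x|\le2R_0$. By (Th), Hardy's inequality, \eqref{R1} and \eqref{R2}, we get $\|\mathcal EY-\zeta Y\|_{X^1}\ls\|Y\|_{X^0}$. Also $\mathcal EY$ vanishes on $\p\cK$, and $\cH\mathcal EY=\cH_eY$ on $\Omega$.

Put $\varphi_0=\mathcal E\varphi_e$. Then $\cH\varphi_0=0$ and $\|\varphi_0-1\|_{X^{1/2+\eta}}\ls1$. Commuting the equation $\cH(\varphi_0-1)=-\cH1$ with $\p^\alpha$ and using \eqref{R1} and \eqref{R2} inductively gives the same bound for $\p^\alpha(\varphi_0-1)$. This implies \eqref{phi}.

Suppose next that $U$ has bounded support. Extend $\cH U$ by zero and let $Y\in X^1(\R^3)$ solve $\cH_eY=\cH U$. Then $U=\mathcal EY$ by (Th). With $\kappa=Y(0)/\varphi_e(0)$, the function $Y-\kappa\varphi_e$ vanishes at $0$, so $\|Y-\kappa\varphi_e\|_{X^0}\ls\|\cH U\|$. Applying $\mathcal E$ gives the first bound in \eqref{key}. Evaluating it at a fixed point where $|\varphi_0|\ge\frac12$ gives the second. The general case follows because $\chi_RU\to U$ in $X^0$.

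Finally, a bounded solution of the homogeneous Dirichlet problem lies in $X^0$ by \eqref{R1} and \eqref{R2}. It is then a multiple of $\varphi_0$ by \eqref{key}, which proves uniqueness.
\end{proof}

\section{Proof of Main Theorem~\ref{t2}: main objects and the main argument}\label{s:main}

For $t\le1$, \eqref{decay} is Sobolev embedding, and \eqref{asym} is trivial once $\gamma_\infty$ has been bounded. From now on $t\ge1$. We put $k=N+s+2$.

\subsection{The commuted solution and the profile}
Define
\[
w=\cL u,\qquad U=t^{3/2}e^{-i\Phi}u,\qquad Z_j=\p_j+i\p_j\Phi .
\]
The $Z_j$ commute with each other, and
\begin{equation}\label{Z}
\p^\alpha u=t^{-3/2}e^{i\Phi}Z^\alpha U,\qquad\p^\alpha w=4t^{1/2}e^{i\Phi}Z^\alpha\cH U .
\end{equation}

\begin{lemma}[Crude bound]\label{crude}
We have $U(t)\in H^2$ and $\|w(t)\|_{H^M}\ls Dt^2$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$, $|\alpha|\le M+2-j$ and $\omega=\zeta\min(\jx,R)^j$. By \eqref{af},
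\[
\p^\alpha\cH u=D_\mu a^{\mu\nu}D_\nu\p^\alpha u+O\big(\jx^{-1}|\p^{\le|\alpha|+1}u|\big).
\]
Since $a$ is real and symmetric, the energy identity gives, uniformly in $R$,
\[
\tfrac d{dt}\|\omega\p^\alpha u\|\ls\|\jx^{j-1}\p^{\le|\alpha|+1}u\|+\|\jx^2\p^\alpha f\|.
\]
The initial norms are $O(D)$ by \eqref{eb}, after one integration by parts when $j=1$. Let $R\to\infty$, and use \eqref{eb} on $B_{2R_0}$. Taking $j=1$ and then $j=2$, we obtain $\|\jx^j\p^{\le M+2-j}u(t)\|\ls Dt^j$. Both claims follow by expanding $U$ and $\cL u$.
\end{proof}

Let $\kappa(t)$ be the constant in \eqref{key} for $U(t)$, and set
\[
W=U-\kappa\chi_t\varphi_0,\qquad G=\zeta W+\kappa\chi_t,\qquad\Gamma_\alpha(t,v)=(Z^\alpha G)(t,tv).
\]
The profile $G$ is defined on all of $\R^3$, and $G(t,0)=\kappa(t)$. Put
\[
m(t)=\max_{|\alpha|\le N}\|\Gamma_\alpha(t)\|_{L^\infty}\ge|\kappa(t)|,\qquad\Lambda_n(t)=t^{-1/2}\big(\|w(t)\|_{H^n}+|\kappa(t)|+D\big).
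\]

\begin{proposition}[Approximation]\label{P1}
For $|\alpha|\le N$ and $x,y\in\R^3$,
\begin{gather}
|Z^\alpha G(t,x)-Z^\alpha G(t,y)|\ls|x-y|^{1/2}\Lambda_N,\label{hol}\\
\big\|Z^\alpha\big(U-G-\kappa\chi_t(\varphi_0-1)\big)\big\|_{L^\infty(\Omega)}\ls\Lambda_N.\label{app}
\end{gather}
\end{proposition}

Together with \eqref{phi}, this gives
\begin{equation}\label{UG}
|Z^\alpha(U-G)|\ls\Lambda_N+|\kappa|\jx^{-\eta}\quad\text{on }\Omega,\qquad|\alpha|\le N.
\end{equation}

\begin{proposition}[Energy estimate]\label{P2}
For $T\ge3$, we have $\|w(T)\|_{H^N}\ls T^{\eta/4}\mathsf R$, where
\[
\mathsf R=T^{\frac14-\eta}\big(D+\sup_{[1,T]}|\kappa|\big)+\|t^{-\frac12-\eta}w\|_{L^2([1,T];H^k)}.
\]
\end{proposition}

\begin{proposition}[Evolution of the profile]\label{P3}
For $1\le T\le T'\le2T$ and $|\alpha|\le N$,
\[
\|\Gamma_\alpha(T')-\Gamma_\alpha(T)\|_{L^\infty}\ls\mathsf Y:=\sup_{T\le t\le T'}\Big(t^{-1/4}\|w(t)\|_{H^N}+t^{-\eta/2}\big(m(t)+D\big)\Big).
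\]
\end{proposition}

\subsection{Proof of Main Theorem~\ref{t2}}
\emph{Step 1: decay.} Let
\[
\mathsf X(T)=D+\sup_{1\le t\le T}\Big(t^{-\frac14+\frac\eta2}\|w(t)\|_{H^N}+m(t)\Big).
\]
Lemma~\ref{crude}, \eqref{eb}, \eqref{key} and \eqref{UG} give $\mathsf X(T)\ls DT^2$. Put $\theta=(s+2)/(M-N)\le\eta/4$. For $t\le T$, interpolation and Lemma~\ref{crude} yield
\[
\|w(t)\|_{H^k}\ls\|w(t)\|_{H^N}^{1-\theta}\|w(t)\|_{H^M}^\theta\ls\mathsf X(T)\,t^{\frac14-\frac\eta2+2\theta}\le\mathsf X(T)\,t^{\frac14}.
\]
Proposition~\ref{P2}, and Proposition~\ref{P3} summed over dyadic intervals, now give for $3\le t\le t'\le T$
\begin{equation}\label{gain}
t^{-\frac14+\frac\eta2}\|w(t)\|_{H^N}\ls t^{-\eta/4}\mathsf X(T),\qquad\|\Gamma_\alpha(t')-\Gamma_\alpha(t)\|_{L^\infty}\ls t^{-\eta/2}\mathsf X(T).
\end{equation}
Hence $\mathsf X(T)\le2\mathsf X(T_0)+CT_0^{-\eta/4}\mathsf X(T)$ whenever $3\le T_0\le T$. Fixing $T_0$ large, we conclude that $\mathsf X(T)\ls D$ for all $T$. Thus $m\ls D$ and $\Lambda_N\ls Dt^{-1/4-\eta/2}$, and \eqref{decay} follows from \eqref{UG} and \eqref{Z}.

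\emph{Step 2: asymptotics.} By \eqref{gain}, there are functions $\gamma_\alpha=O(D)$ with $\|\Gamma_\alpha(t)-\gamma_\alpha\|_{L^\infty}\ls Dt^{-\eta/2}$. Since $\nabla\Phi(t,tv)=v/2+O(t^{-1})$, letting $t\to\infty$ in the distributional identity
\[
\Gamma_{\alpha+e_j}=t^{-1}\p_{v_j}\Gamma_\alpha+i(\p_j\Phi)(t,tv)\,\Gamma_\alpha
\]
shows that $\gamma_\alpha=(iv/2)^\alpha\gamma_\infty$, where $\gamma_\infty:=\gamma_0$. In particular $|\gamma_\infty|\ls D\langle v\rangle^{-N}$. With $v=x/t$, \eqref{app} becomes
\[
Z^\alpha U=\Big(\frac{iv}2\Big)^\alpha\gamma_\infty(v)+\kappa\chi(v)\sum_{\beta\le\alpha}\binom\alpha\beta\Big(\frac{iv}2\Big)^\beta\p^{\alpha-\beta}(\varphi_0-1)+O(Dt^{-\eta/2}).
\]
We may replace $\kappa\chi(v)$ by $\gamma_\infty(v)$ here. For $|x|\ge t^{1/2}$, both are $O(D\langle v\rangle^{-N})$, and $\p^{\alpha-\beta}(\varphi_0-1)=O(t^{-\eta/2})$. For $|x|\le t^{1/2}$, \eqref{hol} gives
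\[
\kappa\chi(v)=G(t,0)=G(t,x)+O(Dt^{-\eta/2})=\gamma_\infty(v)+O(Dt^{-\eta/2}).
\]
Since $\Phi=|x|^2/4t+O(t^{-1})$, this proves \eqref{asym}.\qed

\section{The commutator identity}\label{s:comm}

Conjugating $P$ by $t^{-3/2}e^{i\Phi}$ shows that, with $F=t^{3/2}e^{-i\Phi}f$,
\begin{equation}\label{Ueq}
(it^{-1}\cS-\cH+t^{-1}E)U=F,\qquad E=ie^\nu\p_\nu+q,
\end{equation}
where
\[
e^\nu=2ta^{\mu\nu}\p_\mu\Phi-x^\nu,\qquad q=t\big(i\p_\mu(a^{\mu\nu}\p_\nu\Phi)-\p_t\Phi-a^{\mu\nu}\p_\mu\Phi\,\p_\nu\Phi-2b^\mu\p_\mu\Phi\big)-\tfrac{3i}2 .
\]
Outside $B_{R_0/2}$ these reduce to $e^\nu=h^{\mu\nu}x_\mu$ and $q=\frac i2\p_\mu(h^{\mu\nu}x_\nu)-\frac1{4t}h^{\mu\nu}x_\mu x_\nu-b\cdot x$. Using \eqref{afx} where $|x|>\langle t\rangle^{1/2}$, and \eqref{af} elsewhere, we get
\begin{equation}\label{eq-bounds}
e=O_2(\jx^{1-2\eta}),\qquad|e|\ls t^{1/2}\jx^{-2\eta},\qquad q=O_2(\jx^{-2\eta}).
\end{equation}

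\begin{lemma}\label{comm}
We have $w|_{\p\cK}=0$ and $Pw=\cL f+g_0$, where $g_0=4t^{-1/2}e^{i\Phi}QU$ and $Q=\sum_{|\beta|\le2}q_\beta\p^\beta$ with $q_\beta=O_0(\jx^{|\beta|-2-2\eta})$.
\end{lemma}

\begin{proof}
Near $\p\cK$ we have $w=4t^2(i\p_tu-f)$, which vanishes on $\p\cK$. The commutator of the operator in \eqref{Ueq} with $t^2\cH$ is $tQ$, where $Q=i([\cS,\cH]+2\cH)+[E,\cH]$. Since $[\cS,D_\mu]=-D_\mu$,
\begin{equation}\label{SH}
[\cS,\cH]+2\cH=D_\mu(\cS h^{\mu\nu})D_\nu+(\cS b^\mu+b^\mu)D_\mu+D_\mu(\cS b^\mu+b^\mu)+\cS c+2c .
\end{equation}
This has the required form by (AF) and (AF$'$). It is the only use of (AF$'$).

In nondivergence form, the coefficient of $\p^\beta$ in $\cH$ is $O_1(\jx^{|\beta|-2})$. The commutator $[E,\cH]$ puts at most one derivative on these coefficients and at most two on $e$ and $q$. It therefore has the required form by \eqref{eq-bounds}.
\end{proof}

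\section{Elliptic analysis of the profile}\label{s:ell}

Put $\varrho=\min(\jx,t)$ and
\[
[Y]_n=\sum_{|\alpha|\le n}\sum_{j\le2}\varrho^{j-2}|\nabla^jZ^\alpha Y|.
\]
Commuting $Z_j$ with a coefficient differentiates that coefficient. Also $[Z_j,\p_l]=-i\p_j\p_l\Phi$ is $O(t^{-1})$ together with all its derivatives, and is constant in $x$ outside $B_{R_0/2}$. Consequently, for $|\alpha|\le k$,
\begin{equation}\label{calc}
|Z^\alpha QY|\ls\jx^{-2\eta}[Y]_{|\alpha|},\qquad|Z^\alpha\cH Y|\ls[Y]_{|\alpha|},\qquad|[Z^\alpha,\cH]Y|\ls[Y]_{|\alpha|-1}.
\end{equation}
On $B_{2t}$ we have $\varrho\simeq\jx$, and $\nabla\Phi$ and $\chi_t$ are $O_2(1)$. So \eqref{phi} gives
\begin{equation}\label{phit}
\|[\chi_t\varphi_0]_k\|\ls1,\qquad\|[\chi_t\varphi_0]_k\|_{L^2(|x|\ge R)}\ls R^{-1/2}.
\end{equation}

\begin{lemma}\label{W}
For $n\le k$, we have $\|[W]_n\|+\|W\|_{H^{n+2}(B_{4R_0})}\ls\Lambda_n$.
\end{lemma}

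\begin{proof}
The function $\cH(\chi_t\varphi_0)$ vanishes on $B_t$. Hence \eqref{Z}, \eqref{calc}, \eqref{phit}, \eqref{eb} and \eqref{key} give, for $|\alpha|\le n$,
\begin{equation}\label{W0}
\|Z^\alpha\cH W\|+t^{-2}\|Z^\alpha W\|+\|W\|_{X^0}\ls\Lambda_n .
\end{equation}
On bounded sets $Z$ and $\p$ define equivalent Sobolev norms, so the bound on $B_{4R_0}$ follows from \eqref{R1}.

Since $t^{-1}\|\nabla Y\|\ls\|\nabla^2Y\|+t^{-2}\|Y\|$, we have $\|[Y]_0\|\ls\|Y\|_{X^0}+t^{-2}\|Y\|$. By \eqref{W0}, it remains to bound $\|Z^\alpha W\|_{X^0(|x|\ge R_0)}$ for $\alpha\ne0$. We argue by induction on $|\alpha|$. By \eqref{calc}, and because $|\nabla\Phi|\ls\jx/t$,
\[
\|\cH Z^\alpha W\|+\|\jx^{-2}Z^\alpha W\|\ls\|Z^\alpha\cH W\|+\|[W]_{|\alpha|-1}\|\ls\Lambda_n.
\]
Now apply \eqref{R2} with $\delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Lemma~\ref{W} and the bound $\|\nabla^2Z^\alpha\chi_t\|\ls t^{-1/2}$ show that $Z^\alpha G\in H^2(\R^3)$ satisfies $\|\nabla^2Z^\alpha G\|\ls\Lambda_N$. The Sobolev and Morrey inequalities give \eqref{hol}. Next, $U-G-\kappa\chi_t(\varphi_0-1)=(1-\zeta)W$. So \eqref{app} follows from the local bound in Lemma~\ref{W}.
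\end{proof}

\section{Energy estimate for $\cL u$}\label{s:energy}

We prove Proposition~\ref{P2}. All spacetime norms are taken over $[1,T]$. Let $\vartheta(t)$ be smooth, equal to $0$ near $t=1$ and to $1$ for $t\ge2$. By Lemma~\ref{comm},
\[
P(\vartheta w)=g:=\vartheta\cL f+\vartheta g_0+i\vartheta'w .
\]
Put $\zeta_1=1$ if $\cK=\emptyset$, and $\zeta_1=1-\chi_{2R_0}$ otherwise.

\emph{Step 1: the source.} Let $\varpi=\min(\jx,t^{1/2})$, so that $\varpi\jx^{-2\eta}\le t^{1/2-\eta}$. Insert $U=W+\kappa\chi_t\varphi_0$ into $g_0$. By \eqref{calc}, Lemma~\ref{W} and \eqref{phit},
\[
\|\varpi\,\p^{\le k}g_0\|\ls t^{-\eta}\Lambda_k+t^{-\frac12}|\kappa|\sum_{R\in2^{\mathbb N}}\min(R,t^{\frac12})R^{-\frac12-2\eta}\ls t^{-\eta}\Lambda_k+t^{-\frac14-\eta}|\kappa| .
\]
The right side has $L^2_t$ norm $O(\mathsf R)$. By Lemma~\ref{crude}, $\|\vartheta'w\|_{L^1H^k}\ls D$. By (F), $\zeta_1\cL f$ has norm $O(\mathsf R)$ in $L^1H^k+\jx^{-1}L^2H^k$. (To combine the decompositions of the different derivatives, write $1=\sum_{|\alpha|\le k}m_\alpha(D)\p^\alpha$ with smooth symbols $m_\alpha$ of order $-k$.)

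Split any function $g_1$ with $\varpi\p^{\le k}g_1\in L^2L^2$ by means of $\chi_{\sqrt t}$. On the support of the inner part, $\jx^{1+\eta/4}\ls T^{\eta/8}\varpi$. By Cauchy--Schwarz in $t$, the outer part lies in $L^1H^k$ at the cost of a factor $(\log T)^{1/2}$. Therefore
\[
\|\zeta_1g\|_{L^1H^k+\jx^{-1-\eta/4}L^2H^k}\ls T^{\eta/4}\mathsf R .
\]
Let $y$ solve $(i\p_t-\cH_e)y=\zeta_1g$ with $y(1)=0$. Lemma~\ref{ext} gives
\begin{equation}\label{y}
\|y\|_{L^\infty H^{N+1}}+\|y\|_{L^2H^k(B_{2R_0})}\ls T^{\eta/4}\mathsf R .
\end{equation}

\emph{Step 2: no obstacle.} In this case $P(\vartheta w-y)=(\cH-\cH_e)y$ is supported in $B_{2R_0}$. Its $L^2H^{N+s}$ norm is controlled by \eqref{y}, and (ILED$^*$) finishes the proof.

\emph{Step 3: with an obstacle.} The function $\vartheta w-\zeta y$ vanishes on $\p\cK$, and
\[
P(\vartheta w-\zeta y)=[\cH,\zeta]y+(1-\zeta_1)g.
\]
By (ILED$^*$) and \eqref{y}, it suffices to bound $\p^{(N+s)}$ of the right side in $L^2L^2(B_{4R_0})$ by $T^{\eta/4}\mathsf R$. There are three kinds of terms.

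(a) On $R_0<|x|<2R_0$ we have $i\p_ty=\cH y$. So time derivatives of $[\cH,\zeta]y$ convert into space derivatives, and \eqref{y} applies.

(b) On $B_{4R_0}$, the function $\vartheta g_0+i\vartheta'w$ equals $t$ times a second-order operator applied to $u$. The coefficients of this operator have bounded derivatives $\p^{(N+s)}$, by (AF). Converting time derivatives by \eqref{eq}, and using Lemma~\ref{W} and (F), we bound its contribution at time $t$ by
\[
t\|u\|_{H^k(B_{4R_0})}+t\|\p^{(k)}f\|\ls t^{-1/2}(|\kappa|+\Lambda_k+D).
\]
This has $L^2_t$ norm $O(\mathsf R)$.

(c) Let $\phi(t)=\|\p^{(N+s)}\cL f(t)\|_{L^2(B_{4R_0})}$. By (F), both $\phi$ and $\phi'$ have norm $O(\mathsf R)$ in $L^1_t+L^2_t$. Partition $[1,T]$ into intervals $I$ of length between $1$ and $2$. The bounds $\sup_I\phi\le\|\phi\|_{L^1(I)}+\|\phi'\|_{L^1(I)}$ are square summable, and give $\|\phi\|_{L^2}\ls\mathsf R$.\qed

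\section{Averaging along rays}\label{s:rays}

We prove Proposition~\ref{P3}. Fix $v\in\R^3$ and $\rho\in C_c^\infty(B_1)$ with integral $1$. For $t\in[T,T']$ put
\[
\mathsf A_tY=\int Y\big(t,\,t(v+T^{-1/2}z)\big)\rho(z)\,dz .
\]
This averages $Y$ over a ball of radius comparable to $T^{1/2}$ centered at $tv$. Each point of the ball moves along a ray, so $t\frac d{dt}\mathsf A_tY=\mathsf A_t\cS Y$. H\"older's inequality gives $|\mathsf A_tY|\ls T^{-3/(2p)}\|Y\|_{L^p}$. Integrating by parts, we also have
\begin{equation}\label{avg}
|Y|\le\jx^{-r},\ 0\le r<3\quad\Longrightarrow\quad|\mathsf A_tY|+T^{1/2}|\mathsf A_t\p_jY|\ls T^{-r/2}.
\end{equation}

Let $V=\zeta Z^\alpha U$. By \eqref{UG}, $|V-Z^\alpha G|\ls\Lambda_N+m\jx^{-\eta}$ on $\R^3$. Hence \eqref{hol} and \eqref{avg} give
\begin{equation}\label{close}
|\mathsf A_tV-\Gamma_\alpha(t,v)|\ls T^{1/4}\Lambda_N+T^{-\eta/2}m\ls\mathsf Y .
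\end{equation}

By \eqref{Ueq},
\[
\cS U=-it(\cH U+F)-\p_\nu(e^\nu U)+(\p_\nu e^\nu+iq)U.
\]
On the support of $\zeta$ we have $[\cS,Z_j]=-\p_j$ and $[Z_j,\p_l]=-i\delta_{jl}/(2t)$. Applying $\zeta Z^\alpha$, we obtain
\[
\cS V=-it\zeta Z^\alpha(\cH U+F)+\p_jY^j+Y^0,
\]
where, by \eqref{eq-bounds} and \eqref{UG},
\[
T^{-1/2}|Y^j|+|Y^0|\ls\big(\jx^{-2\eta}+T^{-1/2}\big)(m+\Lambda_N).
\]
Estimate the term with $\cH U$ in $L^2$ and the term with $F$ in $L^1$, using \eqref{Z}. For the remaining terms use \eqref{avg}. This gives
\[
\big|t\tfrac d{dt}\mathsf A_tV\big|\ls T^{-1/4}\|w\|_{H^N}+T\|\p^\alpha f\|_{L^1}+T^{-\eta}(m+\Lambda_N)\ls\mathsf Y+T\|\p^\alpha f\|_{L^1}.
\]
Finally, $\|g\|_{L^1}\ls\|g\|^{1/4}\|\jx^2g\|^{3/4}$ for any $g$. So (F) and H\"older's inequality give
\[
\int_T^{2T}\|\p^\alpha f\|_{L^1}\,dt\ls DT^{-1/8}\ls\mathsf Y.
\]
Integrate from $T$ to $T'$, and apply \eqref{close} at both ends.\qed

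\appendix
\section{The exterior estimate and (ILED$_0$)}\label{s:app}

\begin{lemma}\label{ext}
Let $\epsilon$ in \eqref{small} be small and $1\le n\le M$. On any interval $[t_0,t_1]$, the problem $(i\p_t-\cH_e)y=g$, $y(t_0)=0$ has a unique solution in $L^\infty L^2$ whenever the right side below is finite. Uniformly in the interval,
\[
\|y\|_{L^\infty H^{n-1}}+\|\jx^{-2}y\|_{L^2H^n}\ls\|g\|_{L^1H^n+\jx^{-1-\eta/4}L^2H^n}.
\]
\end{lemma}

\begin{proof}
The estimates below use no regularity of the coefficients in $t$. We may therefore approximate the coefficients by ones that are smooth in $x$ and piecewise constant in $t$. For these the Cauchy problem is well posed in every Sobolev space \cite{Doi}. Existence then follows by taking weak limits. Uniqueness follows by duality, since $\cH_e^*$ also satisfies \eqref{small}.

We allow nonzero data $y_0$. Put $\sigma=\frac12+\frac\eta4$ and
\[
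\mathsf E=\|y\|_{L^\infty\dot H^{1/2}},\qquad\mathsf B=\|\jx^{-\sigma}(|\nabla y|+\jx^{-1}|y|)\|_{L^2L^2},\qquad\mathsf N=\|\jx^\sigma g\|_{L^2L^2}.
\]
The terms of $\cH_ey$ containing $b_e$ or $c_e$ have norm $O(\epsilon\mathsf B)$ in $\jx^{-\sigma}L^2L^2$. We treat them as part of $g$.

\emph{Step 1: energy.} We claim that $\jx^\sigma[|D|,h_e]\jx^\sigma$ has norm $O(\epsilon)$ on $L^2$. Decompose $h_e$ into pieces $h_R$ supported where $\jx\simeq R$, with $R$ dyadic. Calder\'on's theorem \cite{Cal} gives
\[
\|[|D|,h_R]\|_{L^2\to L^2}\ls\|\nabla h_R\|_{L^\infty}\ls\epsilon R^{-1-\eta}.
\]
So the part of the weighted operator acting within $B_{CR}$ has norm $O(\epsilon R^{2\sigma-1-\eta})$. The remaining kernel of $[|D|,h_R]$ is $O(\epsilon R^{-\eta}|x'|^{-4})$, with one variable in the support of $h_R$ and the other, $x'$, outside $B_{CR}$. Its weighted Hilbert--Schmidt norm obeys the same bound. Since $2\sigma-1-\eta<0$, summing in $R$ proves the claim.

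Now use $\frac d{dt}\|y\|_{\dot H^{1/2}}^2=2\operatorname{Im}\langle\cH_ey+g,|D|y\rangle$. As $h_e$ is real and symmetric, its contribution has modulus $|\langle[|D|,h_e^{\mu\nu}]\p_\nu y,\p_\mu y\rangle|$. The Riesz transforms are bounded for the $A_2$ weight $\jx^{-2\sigma}$ \cite[Chapter V]{St}, so $\|\jx^{-\sigma}|D|y\|_{L^2L^2}\ls\mathsf B$. Hence
\[
\mathsf E^2\ls\|y_0\|_{\dot H^{1/2}}^2+\epsilon\mathsf B^2+\mathsf N\mathsf B.
\]

\emph{Step 2: Morawetz estimate.} For $\lambda\ge1$ let $\phi=(\lambda^2+|x|^2)^{1/2}$ and $A=\nabla\phi\cdot\nabla+\frac12\Delta\phi$. Then $|\nabla^j\phi|\ls\jx^{1-j}$ for $j\ge1$, uniformly in $\lambda$. Moreover $\nabla^2\phi\ge\lambda^2\phi^{-3}$ and $-\Delta^2\phi=15\lambda^4\phi^{-7}$. We have
\[
\frac d{dt}\operatorname{Im}\langle Ay,y\rangle=\int\Big(2\nabla^2\phi(\nabla y,\nabla\bar y)-\tfrac12\Delta^2\phi\,|y|^2\Big)+2\operatorname{Re}\langle Ay,(\cH_e+\Delta)y+g\rangle .
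\]
By Hardy's inequality and interpolation, multiplication by $\nabla\phi$ is bounded on $\dot H^{1/2}$. So $|\langle Ay,y\rangle|\ls\mathsf E^2$. After integration by parts, the term with $h_e$ is $O\big(\epsilon\int\jx^{-1-\eta}(|\nabla y|+\jx^{-1}|y|)^2\big)$. Thus
\[
\iint_{|x|\le\lambda}\big(\lambda^{-1}|\nabla y|^2+\lambda^{-3}|y|^2\big)\ls\mathsf E^2+\epsilon\mathsf B^2+\mathsf N\mathsf B.
\]
Multiplying by $\lambda^{-\eta/2}$ and summing over dyadic $\lambda$ bounds $\mathsf B^2$ by the same quantity. With Step 1, this gives
\begin{equation}\label{half}
\mathsf E+\mathsf B\ls\|y_0\|_{\dot H^{1/2}}+\mathsf N.
\end{equation}

\emph{Step 3: the $L^2$ norm.} Apply \eqref{half} to the backward adjoint flow. By duality,
\[
\|y\|_{L^\infty\dot H^{-1/2}}\ls\|y_0\|_{\dot H^{-1/2}}+\|\jx^{1+\sigma}g\|_{L^2L^2}.
\]
Complex interpolation with \eqref{half} yields $\|y\|_{L^\infty L^2}\ls\|y_0\|+\|\jx^{1+\eta/4}g\|_{L^2L^2}$.

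\emph{Step 4: derivatives.} For $|\alpha|\le n-1$,
\[
|[\p^\alpha,\cH_e]y|\ls\epsilon\jx^{-1-\eta}\big(|\nabla\p^{\le n-1}y|+\jx^{-1}|y|\big).
\]
These terms are absorbed when \eqref{half} is summed over all $\p^\alpha y$. Together with Step 3, this bounds the left side of the lemma by $\|y_0\|_{H^n}+\|\jx^{1+\eta/4}g\|_{L^2H^n}$. Sources in $L^1H^n$ are handled by Duhamel's formula.
\end{proof}

\begin{lemma}\label{iled}
If $\cK=\emptyset$, then \textup{(AF)} and \textup{(ILED$_0$)} imply \textup{(ILED$^*$)} with $s=s_c+3$.
\end{lemma}

\begin{proof}
Let $F=P\psi$ be supported in $B_R$, where we may assume $R\ge2R_0$. By (ILED$_0$),
\[
\|\psi\|_{L^2H^{n+3}(B_R)}\ls_R\|F\|_{L^2H^{n+s}}.
\]
So $(i\p_t-\cH_e)\psi=F+(\cH-\cH_e)\psi$ is supported in $B_R$ and controlled in $L^2H^{n+1}$. Apply Lemma~\ref{ext} at order $n+1$.
\end{proof}

\end{document}
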